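\documentclass[11pt,leqno,twoside]{amsart}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\wt}{\widetilde}

\title[A converse to the Hodge index theorem]{On Hirzebruch's problem and a converse to the Hodge index theorem for singular varieties}
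\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
The characteristic class version of the Hodge index theorem shows that the intersection Hirzebruch class of a singular variety is a topological invariant at $y=1$. We prove that the $L$-class is the only characteristic class with this property. A linear combination of the Hodge and Chern numbers of a small resolution is a homeomorphism invariant of the singular complex projective variety if and only if it is a combination of the intersection Betti numbers and the signature. This solves Hirzebruch's problem on topological invariance for characteristic numbers of singular varieties in the sense of Goresky--MacPherson. Novikov's theorem fails for every Pontryagin number except the multiples of the signature, even if the singularities and the almost complex structure of the regular part are fixed. The Borisov--Libgober elliptic genus is not determined by these data either, which addresses a question of Totaro. The homeomorphisms are constructed by surgery on iterated double covers.
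\end{abstract}
\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}
Brasselet, Sch\"urmann and Yokura \cite{BSY} attached to a compact pure-dimensional complex variety $X$ a homology class $IT_{y*}(X)$, built from the Hodge filtration of the intersection Hodge module. Its degree is
\[
I\chi_y(X)=\sum_{p,q}(-1)^q\,Ih^{p,q}(X)\,y^p .
\]
They conjectured a class version of the Hodge index theorem, namely
\begin{equation}\label{bsy}
IT_{1*}(X)=L_*(X),
\end{equation}
where $L_*(X)$ is the Goresky--MacPherson $L$-class. Many cases are collected in \cite{AMS}. Aligholi \cite{A} studied finite quotients and proposed a lift of (\ref{bsy}) to $K$-homology. A proof of (\ref{bsy}) in general has just been given in \cite{HL}.

Equation (\ref{bsy}) says that a characteristic class defined by algebraic geometry depends only on the topology of $X$. In this paper we determine all characteristic classes and numbers for which this happens. The proofs do not use (\ref{bsy}).

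For smooth varieties the question is Problem 31 of Hirzebruch's list \cite{H}. It was solved by Kotschick for Chern numbers, and by Kotschick and Schreieder in general. All homeomorphisms in this paper preserve orientation.

\begin{theorem}[{\cite[Thm.~1]{Ko}, \cite[Thm.~4]{KS}}]\label{smooth}
A rational linear combination of Hodge and Chern numbers is a homeomorphism invariant of smooth projective varieties if and only if it agrees on these varieties with a combination of Betti and Pontryagin numbers. For combinations of Chern numbers alone, the invariant ones are spanned by the Euler and Pontryagin numbers.
\end{theorem}

For singular varieties one must first say what a characteristic number is. Goresky and MacPherson \cite[Problem~10]{GM2} require it to agree with the corresponding number of any small resolution $\pi:Y\to X$. Intersection cohomology meets this requirement: we have $IH^*(X)\cong H^*(Y)$, and $IT_{y*}(X)$ is the direct image of the Hirzebruch class of $Y$. Totaro \cite{T1} showed that a Chern number which meets it must come from the complex elliptic genus. Borisov and Libgober \cite{BL} then constructed that genus for log terminal varieties.

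These results leave room for a large extension of (\ref{bsy}). The Ochanine genus is a specialization of the complex elliptic genus, and it consists of Pontryagin numbers. In even complex dimension $n$ it therefore gives $\lfloor n/4\rfloor+1$ independent numbers that pass both Hirzebruch's test and Totaro's. The signature is just one of them. Totaro \cite[\S\S4--5]{T2} raised the problem of defining the elliptic genus on a topologically defined class of singular spaces, and suggested that the Ochanine genus should extend far beyond complex varieties. Our first result says that the signature is the only one of these numbers which is topological.

\begin{theorem}\label{main}
Let $\lambda$ be a rational linear combination of Hodge and Chern numbers in dimension $n$. The following are equivalent.
\begin{enumerate}
\item $\lambda(Y)=\lambda(Y')$ whenever $Y$ and $Y'$ are small resolutions of homeomorphic complex projective varieties.
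\item On smooth projective varieties, $\lambda$ agrees with a linear combination of the Betti numbers and the signature.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classes}
Let $\kappa\in\Q[c_1,c_2,\dots]$ be homogeneous of weight $j\geq1$. Suppose that the classes $\pi_*(\kappa(TY)\cap[Y])\in H_*(X)$, for small resolutions $\pi:Y\to X$, are preserved by all homeomorphisms of projective varieties. Then $\kappa=0$ if $j$ is odd, and $\kappa$ is a multiple of the Hirzebruch polynomial $L_{j/2}$ if $j$ is even.
\end{corollary}

In particular, the Sullivan--Siegel class in $KO[\frac12]$-homology \cite{Si} has no homeomorphism invariant analogue in elliptic homology that is compatible with small resolutions. The degree of such a class would be the Ochanine genus.

The varieties we construct have much more in common than their topology.

\begin{definition}\label{twins}
Two projective varieties $Z,Z'$, equipped with small resolutions $\wt Z,\wt Z'$, are \textit{twins} if their singular loci are smooth and there is a homeomorphism $Z\to Z'$ with the following properties.
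\begin{enumerate}
\item On the regular parts it is a diffeomorphism which preserves the almost complex structures up to homotopy.
\item On the singular loci it is an algebraic isomorphism, and this isomorphism lifts to an algebraic isomorphism of the normal cones.
\end{enumerate}
\end{definition}

\begin{theorem}\label{novikov}
The differences $[\wt Z]-[\wt Z']$, for twins $Z,Z'$ of complex dimension $n$, span the kernel of the signature on $\Omega^{SO}_{2n}\otimes\Q$.
\end{theorem}

Thus Novikov's theorem on the invariance of Pontryagin numbers fails for singular varieties as badly as possible. It cannot be repaired by adding correction terms that depend on the normal cone of the singular locus.

On a manifold, the Hirzebruch class is determined for every $y$ by the almost complex structure. On a singular variety this is false for all $y\neq\pm1$, already at the level of degrees.

\begin{theorem}\label{chiy}
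Let $n\geq3$. The differences $I\chi_y(Z)-I\chi_y(Z')$, for twins of dimension $n$, span the space of all polynomials $\sum_{p=0}^n a_py^p$ with $a_p=(-1)^na_{n-p}$ that vanish at $y=1$ and $y=-1$.
\end{theorem}

The singularities used for Theorems \ref{novikov} and \ref{chiy} are toric but not $\Q$-Gorenstein. We do not classify the invariant numbers in the Gorenstein category, but we show that the phenomenon occurs there too.

\begin{theorem}\label{elliptic}
There are ten-dimensional twins with Gorenstein terminal singularities whose small resolutions are crepant and have different $\widehat A$-genera. Hence neither the Borisov--Libgober elliptic genus nor its Ochanine specialization is determined by the topological space and the almost complex structure of its regular part.
\end{theorem}

All of these results follow from Theorem \ref{realization}. We start with a variety $X$ carrying a virtual vector bundle $\zeta$ which is concentrated at the singularities. We then construct branched covers of $X$ whose tangent bundles differ by multiples of $\zeta$. If multiplication by the Hirzebruch class of $\zeta$ fixes $IT_{1*}(X)$ and $IT_{-1*}(X)$, we show that many of these covers are homeomorphic.

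Several ideas are taken from earlier work. Libgober and Wood \cite{LW} compared complete intersections by prescribing power sums of their degrees, and Kreck \cite[\S8]{Kr} applied modified surgery to complete intersections. $K$-theory classes concentrated at the vertex of a cone go back to Dutta, Hochster and McLaughlin \cite{DHM}. The stratified surgery theory of Cappell and Weinberger \cite{CW} is the reason to expect that only the $L$-class obstructs a homeomorphism. We prove directly the case of this principle that we need. The reduction to polynomial generators of a bordism ring follows \cite{Ko,T1}.

\section{Conventions and Notation}\label{conventions}
\begin{enumerate}[label=(\alph*)]
\item Varieties are complex and irreducible. A \textit{small resolution} is a birational morphism $\pi:Y\to X$, with $Y$ smooth and projective, such that $\{x:\dim\pi^{-1}(x)\geq e\}$ has codimension greater than $2e$ for every $e>0$. Homology and cohomology have rational coefficients unless others are shown. We often omit pullbacks from the notation.

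\item Let $Q(x)=\exp(\sum_{k\geq1}\lambda_kx^k)$ be a power series. We write $Q(E)$ for the associated multiplicative class of a virtual complex bundle $E$. For $w=\sum_{k\geq 1} w_k$ with $w_k\in H^{2k}$, put
\[
w^Q=\sum_k k!\,\lambda_k w_k .
\]
If $\ch(\zeta)=w$ and all products $w_kw_l$ vanish, then $Q(\zeta)=1+w^Q$. The Hirzebruch class is defined by a series $Q_y$ with $Q_{-1}(x)=1+x$ and $Q_1(x)=x/\tanh x$. The logarithm of $Q_1$ is
\[
\tfrac13x^2-\tfrac7{90}x^4+\tfrac{62}{2835}x^6-\tfrac{127}{18900}x^8+\tfrac{146}{66825}x^{10}-\cdots .
\]
Its coefficients $\lambda_{2k}=2^{2k}(2^{2k}-2)B_{2k}/(2k\,(2k)!)$ are all nonzero.

\item Let $\xi$ be a stable real vector bundle on a finite complex $P$. A \textit{$\xi$-manifold} is a compact smooth manifold $W$ with a map $g:W\to P$ and a stable isomorphism $TW\cong g^*\xi$. The bordism groups of closed $\xi$-manifolds are denoted by $\Omega_*(P;\xi)$. A map $b:P\to SO$ acts on $\xi$-structures by composition.

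\item A map is \textit{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. We use simply connected surgery as in \cite{Bro}. Two further theorems that we quote are stated in Section \ref{appendix}.
\end{enumerate}

\section{Iterated double covers}
\subsection{The base variety}
\begin{definition}\label{base}
A \textit{base} is a projective variety $X$ of dimension $n$, with singular locus $\Sigma$ and a simply connected small resolution $\pi:Y\to X$, such that:
\begin{enumerate}
\item either $\Sigma$ is a point and $n\geq3$, or $\Sigma\cong\bP^1$ and $n\geq4$ is even;
\item $S=\pi^{-1}(\Sigma)$ is isomorphic over $\Sigma$ to $\Sigma\times\bP^e$ for some $e\geq1$, and $\pi$ is an isomorphism outside $S$.
\end{enumerate}
\end{definition}

Fix a base, and let $i:S\hookrightarrow Y$ be the inclusion. By smallness, $S$ has complex codimension at least two. Let $P$ be the real oriented blow-up of $Y$ along $S$. It is a compact simply connected manifold with interior $X\setminus\Sigma$. Its boundary is the normal sphere bundle of $S$, so there is a smooth fibre bundle
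\[
\rho:\partial P\to\Sigma .
\]
The fibre $F$ of $\rho$ is simply connected and has dimension at least five.

Let $R\subset H^*(Y)$ be the span of the products $c_1(\Lambda_1)\cdots c_1(\Lambda_k)$, $k\geq1$, where the $\Lambda_j$ are algebraic line bundles on $X$ and $\Lambda_1|_\Sigma$ is trivial. Every class in $R$ restricts to zero on $S$. By the projection formula,
\begin{equation}\label{squarezero}
ww'=0\qquad\text{for } w,w'\in R\cap i_*H^*(S).
\end{equation}

\subsection{Topology of the covers}
Call an ample line bundle $A$ on $X$ \textit{very positive} if $A^2$ and $\mathcal I_\Sigma\otimes A^2$ are globally generated, $A^2$ generates $13$-jets at all smooth points, and $H^0(X,A^2)\to H^0(\Sigma,A^2)$ is surjective. If $G$ is ample and $\Lambda$ is any line bundle, then $\Lambda\otimes G^k$ is very positive for all large $k$.

Let $\cA=(A_1,\dots,A_\ell)$, $\ell\geq1$, be a tuple of very positive line bundles, and put
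\[
\theta(\cA)=\sum_j\,(A_j-A_j^{2})\in K^0(X).
\]
Sections $s_j\in H^0(X,A_j^2)$ are \textit{transverse} if every subtuple of them is transverse to zero, both on $X\setminus\Sigma$ and on $\Sigma$. Equivalently, this holds on the compact manifolds $Y$ and $\Sigma$, so the condition is Zariski open. On $\Sigma$ it says that the zeros are simple and distinct; if $\Sigma$ is a point there are no zeros. By Bertini's theorem, any such sections over $\Sigma$ extend to transverse sections over $X$.

Given transverse sections, let $Z$ be the subscheme of the total space of $\bigoplus A_j$ defined by $z_j^2=s_j$ for all $j$. It is finite and flat of degree $2^\ell$ over $X$. Put
\[
\wt Z=Z\times_XY,\qquad W=Z\times_XP,\qquad \Sigma'=Z\times_X\Sigma .
\]
These three spaces are smooth, and $\partial W=\Sigma'\times_\Sigma\partial P$. The space $Z$ is obtained from $W$ by collapsing the fibres of $\partial W\to\Sigma'$. The defining equations give stable isomorphisms
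\begin{equation}\label{tangent}
T\wt Z\cong TY+\theta(\cA),\qquad TW\cong TP+\theta(\cA).
\end{equation}
By flatness, $\Sigma'$ is the singular locus of $Z$, and its normal cone is the pullback of the normal cone of $\Sigma$ in $X$.

\begin{lemma}\label{cover}
The map $W\to P$ is $n$-connected. In particular $Z$ is a variety, and $\wt Z\to Z$ is a small resolution. If $n$ is even, then $W$ has a connected summand $S^n\times S^n$ on which the map to $P$ is null-homotopic.
\end{lemma}
\begin{proof}
The transverse tuples form a connected manifold. By Ehresmann's theorem it suffices to prove each assertion for one such tuple.

Let $U_j$ be the cover of $U_0=X\setminus\Sigma$ defined by the first $j$ equations. Suppose that $U_{j-1}$ is smooth and connected. The total space of $A_j$ over $U_{j-1}$ has dimension $n+1$. The section $z_j^2$ and the sections in $H^0(X,A_j^2)$ define a quasi-finite map from this total space to a projective space. The preimage of a general hyperplane is $U_j$, for a general $s_j$. By Theorem \ref{lefschetz}, $U_j\to U_{j-1}$ is $n$-connected. The first assertion follows by induction.

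Let $n$ be even, and fix a smooth point $x\in X$. Choose $s_1$ with the $13$-jet $x_1^3+x_2^7+x_3^2+\dots+x_n^2$ at $x$. This germ has Milnor number $12$, so it is determined by that jet. Choose the other $s_j$ nonzero at $x$. For a suitable transverse tuple close to this one, $W$ contains the Milnor fibre of
\[
z^2=x_1^3+x_2^7+x_3^2+\dots+x_n^2 ,
\]
and this Milnor fibre maps into a ball around $x$. It is parallelizable and $(n-1)$-connected. Its intersection form is even and unimodular, of rank $12$ and signature $\pm8$ \cite{Bri}, and so contains a hyperbolic plane. By the Whitney trick, this plane is represented by two embedded spheres with trivial normal bundles that meet transversely in one point.
\end{proof}

\subsection{Choice of the line bundles}
\begin{lemma}\label{tuples}
Let $0\neq w\in R$. There are an integer $m>0$ and tuples $\cA,\cB$ of very positive line bundles, of the same length, such that $A_j|_\Sigma\cong B_j|_\Sigma$ for all $j$ and
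\[
\ch\big(\theta(\cB)-\theta(\cA)\big)=mw\quad\text{in }H^*(Y).
\]
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the kernel of the restriction map of group rings $\Z[\Pic X]\to\Z[\Pic\Sigma]$. The class $c_1(\Lambda)$ is the Chern character of a rational polynomial in $[\Lambda]-1$ without constant term, namely a truncated logarithm. Hence $R\subset\ch(\mathfrak a\otimes\Q)$. Since $R$ is graded, there are $u\in\mathfrak a$ and $m>0$ with
\[
\ch_k(u)=mw_k/(1-2^k)\qquad(k\geq1).
\]
Multiply $u$ by $1-(1-[G])^{n+1}$, where $G$ is a high power of an ample line bundle. This does not change $\ch(u)$. Afterwards all line bundles occurring in $u$ are very positive, because the factor involves only positive powers of $G$. As $u\in\mathfrak a$, we can write $u=\sum_j([B_j]-[A_j])$ with $A_j|_\Sigma\cong B_j|_\Sigma$. Finally, $\ch_k(A-A^2)=(1-2^k)\ch_k(A)$ for every line bundle $A$.
\end{proof}

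\section{Homeomorphisms between the covers}
\begin{theorem}\label{realization}
Let $X$ be a base, and let $0\neq w\in R\cap i_*H^*(S)$. Suppose that
\begin{equation}\label{condition}
\pi_*\big(w^{Q_y}\,Q_y(TY)\cap[Y]\big)=0\qquad\text{for $y=1$ and $y=-1$.}
\end{equation}
Then for every $k\geq 2$ there are iterated double covers $Z_1,\dots,Z_k$ of $X$, all of the same degree $d$, which are pairwise twins and satisfy
\begin{equation}\label{shift}
\ch(T\wt Z_a)=\ch(TY+\theta)+m_aw .
\end{equation}
Here $m_1,\dots,m_k$ are distinct integers, and $\theta\in K^0(X)$ does not depend on $a$.
\end{theorem}

The proof occupies this section. Take $\cA,\cB$ and $m$ from Lemma \ref{tuples}, and put $\zeta=\theta(\cB)-\theta(\cA)$. By (\ref{squarezero}) we have $Q(\zeta)=1+mw^Q$ on $Y$. So (\ref{condition}) says that $Q_y(\zeta)\cap IT_{y*}(X)=IT_{y*}(X)$ for $y=\pm1$. We are free to repeat both tuples several times, which replaces $\zeta$ and $m$ by multiples.

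\subsection{Surgery over the singular locus}
Fix isomorphisms $A_j|_\Sigma\cong B_j|_\Sigma$. They give a trivialization $t$ of $\zeta$ over $\Sigma$, and hence over $S$ and $\partial P$. The class $w$ vanishes on $P$, so $\zeta$ is torsion in the topological $K$-theory of $P$. After repeating the tuples, we can choose a stable complex trivialization $\tau$ of $\zeta$ over $P$. On the boundary, $\tau$ and $t$ differ by a map
\[
b:\partial P\to U\to SO .
\]
Repeating the tuples $q$ times replaces $b$ by $b^q$. Write $(\partial P,b)$ for the $TP$-manifold obtained by twisting the tautological structure on $\partial P$ with $b$.

\begin{proposition}\label{boundary}
After repeating the tuples, there are a $TP$-bordism $g:V\to\partial P$ from $(\partial P,1)$ to $(\partial P,b)$ and a diffeomorphism $\Phi:\partial P\times[0,1]\to V$ which is the identity at the first end. If $\Sigma=\bP^1$, they can be chosen so that, for two complementary closed discs $D,D'\subset\Sigma$,
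\begin{equation}\label{control}
\rho g\Phi(x,u)=\rho(x)\ \text{ if }\rho(x)\in D,\qquad \rho g\Phi(x,u)\in D'\ \text{ if }\rho(x)\in D'.
\end{equation}
\end{proposition}
\begin{proof}
By Atiyah duality, $\Omega_{2n-1}(\partial P;TP)$ is the zeroth stable cohomotopy ring of $\partial P$. The class of $(\partial P,b)$ is the image of $b^{\pm1}$ in the finite group $[\partial P,SG]$ of units of degree one. Replacing $b$ by a power, we may assume that this image is $1$. We obtain a bordism $V$ from $(\partial P,1)$ to $(\partial P,b)$. Regard it as a normal map $V\to\partial P\times[0,1]$ of degree one which is the identity on both boundary components.

We first show that its surgery obstruction can be taken to be zero. Twisting $V$ by $b$ gives a bordism from $(\partial P,b)$ to $(\partial P,b^2)$. It has the same obstruction, since we have only composed the bundle map with an automorphism of the target bundle. Stacking the two bordisms doubles the obstruction. We do this, which settles the case of odd $n$, where the obstruction lies in $\Z/2$.

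For even $n$ the obstruction is $\sigma(V)/8$, where $\sigma$ is the signature. Glue the ends of $V$ by the identity. This gives a closed manifold of signature $\sigma(V)$ with a map of degree one to $\partial P\times S^1$. Its stable tangent bundle is the pullback of $TP\pm\zeta_b$, where $\zeta_b$ is the virtual bundle of rank zero with clutching function $b$. On the other hand, $\tau$ trivializes $\zeta$ outside a collar of $\partial P$. So the relative class
\[
(\zeta,t)\in K^0(P,\partial P)=K^0(Y,S)
\]
is supported in the collar, where it equals $\pm\zeta_b$. Cup products vanish on a suspension, so the signature theorem gives
\[
\sigma(V)=\pm\int_{\partial P\times S^1}(Q_1(\zeta_b)-1)\,Q_1(TP)
=\pm\, m\int_Yw^{Q_1}Q_1(TY).
\]
This is zero by (\ref{condition}).

If $\Sigma$ is a point, surgery now turns $V$ into a simply connected $h$-cobordism of dimension $2n\geq6$, and the $h$-cobordism theorem gives $\Phi$.

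Let $\Sigma=\bP^1$, so that $n$ is even. Make $\rho g$ transverse to a point of $\Sigma$, keeping it fixed on $\partial V$. The preimage is a normal map $V_0\to F\times[0,1]$ of degree one which is the identity on the boundary. Its dimension $2n-2\geq6$ is congruent to $2$ modulo $4$. We may assume that its obstruction vanishes, by doubling once more. Take the trace of surgeries that turn $V_0$ into an $h$-cobordism $V_0'$. Multiply it by a small disc in $\Sigma$ and attach it to $V\times[0,1]$ along a tubular neighbourhood of $V_0\times\{1\}$. This changes $V$, by a normal bordism relative to the boundary, into
\[
(D\times V_0')\cup V_1 .
\]
Here the first piece maps to $D\times F\times[0,1]$ by a product map, and $V_1$ maps to $\rho^{-1}(D')\times[0,1]$. The second map is a homotopy equivalence on the boundary. Its surgery obstruction equals that of $V$, because the first piece and the intersection of the two pieces map by homotopy equivalences. So surgery in the interior turns $V_1$ into a relative $h$-cobordism. Choose a product structure on $V_0'$. It gives one on $D\times V_0'$, and the relative $h$-cobordism theorem extends this over $V_1$. The resulting $\Phi$ satisfies (\ref{control}).
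\end{proof}

\subsection{Extension across the singular locus}
If $\Sigma$ is a point, put $D=\Sigma$ and $D'=\emptyset$. From now on, the zeros of all sections on $\Sigma$ are chosen in the interior of $D$. The preimage of $D'$ in $\Sigma'$ is then a disjoint union of discs $D'_\nu$. Put $M=\Sigma'\times_\Sigma\partial P$. Call a diffeomorphism of $M$ \textit{admissible} if it preserves the preimage of each $D'_\nu$ and commutes with the projection to $\Sigma'$ elsewhere. The admissible diffeomorphisms form a group.

\begin{lemma}\label{alexander}
Let $Z,Z'$ be iterated double covers with the same restriction $\Sigma'$ to $\Sigma$. Let $\Psi:W\to W'$ be a diffeomorphism whose restriction $\phi$ to $M$ is admissible. Then there is a homeomorphism $Z\to Z'$ which is the identity on $\Sigma'$, is a diffeomorphism off $\Sigma'$, and agrees with $\Psi$ outside a collar of $M$.
\end{lemma}
\begin{proof}
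Choose collars $M\times[0,1]$, with boundary $M\times\{0\}$, in which $\Psi=\phi\times\mathrm{id}$. Choose a smooth isotopy $\gamma_u$, $0<u\leq1$, of $\Sigma'$ which is the identity for $u$ near $1$, such that the diameters of the discs $\gamma_u(D'_\nu)$ tend to zero with $u$. Lift it to an isotopy $\wt\gamma_u$ of $M$ by means of a connection. On $M\times(0,1]$, replace $\Psi$ by the diffeomorphism
\[
(x,u)\longmapsto(\wt\gamma_u\,\phi\,\wt\gamma_u^{-1}(x),\,u).
\]
It moves the projection of $x$ to $\Sigma'$ by at most the largest of these diameters. So it extends continuously by the identity of $\Sigma'$, and so does its inverse.
\end{proof}

\subsection{Proof of Theorem \ref{realization}}
We have $H_{2n}(P;\Z)=0$, and the stable stems $\pi^s_j$ are finite for $j>0$. By the Atiyah--Hirzebruch spectral sequence, the order of $\Omega_{2n}(P;\xi)$ is at most
\[
C=\prod_{j=1}^{2n}\big|H_{2n-j}(P;\pi^s_j)\big|
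\]
for every stable bundle $\xi$. It is essential that $C$ does not depend on $\xi$. Put $J=kC$.

For $0\leq j\leq J$, let $\cA_j$ consist of $j$ copies of $\cB$ followed by $J-j$ copies of $\cA$. With $\theta=J\,\theta(\cA)$ we have $\theta(\cA_j)=\theta+j\zeta$. All these tuples are identified over $\Sigma$. Choose one transverse tuple of sections over $\Sigma$, with zeros in the interior of $D$, and extend it to a transverse tuple for each $\cA_j$. We obtain covers $Z_j$ of the same degree $d$. They have the same singular locus $\Sigma'$, the same normal cone along it, and the same boundary $\partial W_j=M$. By (\ref{tangent}), equation (\ref{shift}) holds with $m_j=jm$. It remains to find $k$ of the $Z_j$ which are pairwise twins.

\textit{Euler characteristics.} By (\ref{tangent}) and (\ref{squarezero}),
\[
\chi(\wt Z_j)=d\int_Y c(\theta)\,c(TY)\,\big(1+jm\,w^{Q_{-1}}\big).
\]
The class $c(\theta)$ comes from $X$. By (\ref{condition}) and the projection formula, $\chi(\wt Z_j)$ does not depend on $j$. Neither does $\chi(W_j)=\chi(\wt Z_j)-\chi(\Sigma'\times\bP^e)$.

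\textit{Tangential structures.} Put $\xi=TP+\theta$. Then (\ref{tangent}) and $\tau$ make each $W_j$ a $\xi$-manifold. Let $\beta$ be the structure on $M$ induced by $W_0$. Over $\partial P$, the isomorphisms that define $t$ identify the equations of $W_j$ with those of $W_0$. Hence $W_j$ induces the structure $b^j\beta$ on $M$.

Let $\wt V=\Sigma'\times_\Sigma V$, formed with the map $\rho g$ of Proposition \ref{boundary}. By (\ref{control}), $\rho g$ is a submersion over the branch points. So $\wt V$ is cut out transversely by the same equations as $M$, and it is a $\xi$-bordism from $(M,\beta)$ to $(M,b\beta)$. Since $\Sigma'\to\Sigma$ is a trivial covering over $D'$, (\ref{control}) also shows that $\Phi$ lifts to a diffeomorphism $M\times[0,1]\to\wt V$. The lift is the identity at one end and admissible at the other.

Twisting $\wt V$ by $b^{l}$ gives a bordism from $(M,b^l\beta)$ to $(M,b^{l+1}\beta)$. Attach these bordisms to $W_j$ for $l=j-1,\dots,0$. The result is a $\xi$-manifold $\widehat W_j$ with boundary $(M,\beta)$. There is a diffeomorphism $W_j\to\widehat W_j$ which is isotopic to the inclusion and admissible on the boundary.

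\textit{Bordism.} The $J+1$ closed $\xi$-manifolds $\widehat W_j\cup_M-\widehat W_0$ represent at most $C$ bordism classes. So there are $k$ indices that give the same class. If $j,j'$ are two of them, then $\widehat W_j\cup_M-\widehat W_{j'}$ is null-bordant. The other hypotheses of Theorem \ref{kreck} hold by Lemma \ref{cover} and the equality of Euler characteristics. We obtain a diffeomorphism $\widehat W_j\to\widehat W_{j'}$ which is the identity on $M$. It gives a diffeomorphism $W_j\to W_{j'}$ which is admissible on $M$ and preserves the $\xi$-structures up to homotopy. By Lemma \ref{alexander}, $Z_j$ and $Z_{j'}$ are homeomorphic, and condition (2) of Definition \ref{twins} holds.

\textit{Almost complex structures.} Over the interior of $P$ the bundle $\xi$ is complex, and both (\ref{tangent}) and $\tau$ are complex linear. So the diffeomorphism preserves the stable complex structures up to homotopy. The homotopy fibre of $SO(2n)/U(n)\to SO/U$ is $(2n-2)$-connected. Hence the obstructions to a homotopy of the almost complex structures themselves lie in $H^{2n-1}(W_j;\Z)$ and in cohomology of degree $2n$, which vanishes. If $M$ is connected, then $H^{2n-1}(W_j;\Z)=H_1(W_j,M;\Z)=0$, since $W_j$ is simply connected, and we are done. This covers the case $\Sigma=\bP^1$, because $\Sigma'$ is then a fibre product of double covers of $\bP^1$ with nonempty disjoint branch loci.

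If $\Sigma$ is a point, then $M$ has several components and we argue as follows. The homotopy fibre in question has $\pi_{2n-1}=\Z$, and the obstruction
\[
o\in H^{2n-1}(W_j;\Z)=H^{2n}(W_j\times[0,1],W_j\times\{0,1\};\Z)
\]
satisfies $2o=\pm(c_n-e)$. Here $c_n$ is the Chern class of the stable complex structure on $W_j\times[0,1]$, $e$ is the Euler class of $TW_j$, and the two are identified at both ends by the almost complex structures. The group $H^{2n-1}(W_j;\Z)\cong\wt H_0(M;\Z)$ injects into $H^{2n-1}(M;\Z)$, so it suffices to evaluate $o$ on each component $F$ of $M$.

Over $F$, the outward normal trivializes $e$ on all of $F\times[0,1]$, and trivializes $c_n$ at the two ends. Thus $\pm2o[F]$ is the top Chern number of the stable complex structure on $F\times[0,1]$, relative to the outward normal. Let $N_j$ and $N_{j'}$ be the tubular neighbourhoods in $\wt Z_j$ and $\wt Z_{j'}$ which fill in $F$, and let $E=N_j\cup(F\times[0,1])\cup-N_{j'}$ be the resulting closed stably complex manifold. The two fillings have the same Euler characteristic, so their relative Chern numbers cancel and $\pm2o[F]=c_n[E]$. By construction, the middle part of $E$ consists of $|j-j'|$ copies of $V$. Over the two fillings, which are copies of a tubular neighbourhood $N$ of $S$, the stable tangent bundle is $TY$. Over the middle part it is pulled back from $TY|_{\partial N}$, and the clutching function is $b^{\pm(j-j')}$. So $TE$ is pulled back from the double of $N$ by a map of degree one, and as in the computation of $\sigma(V)$,
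\[
c_n[E]=\pm(j-j')\,m\int_Yw^{Q_{-1}}c(TY).
\]
This vanishes by (\ref{condition}). Hence $o=0$, and condition (1) of Definition \ref{twins} holds. \qed

\section{Cones over projective bundles}
\subsection{The construction}
Let $\Sigma$ be a point or $\bP^1$, and put $S=\Sigma\times\bP^e$. Let $h$ be the hyperplane class of $\bP^e$. Let $f$ be the class of a point of $\bP^1$ if $\Sigma=\bP^1$, and $f=0$ otherwise. Take line bundles $N_1,\dots,N_r$ on $S$, with $r>e\geq1$, which have negative degree on $\bP^e$. Write $n_j=c_1(N_j)$, and assume that $n_1\cdots n_r=0$. Let
\[
Y_0=\bP(N_1\oplus\dots\oplus N_r\oplus\cO)
\]
be the bundle of lines. It contains $S$ as the zero section. Let $Y_\infty=\bP(N_1\oplus\dots\oplus N_r)$ be the divisor at infinity, and $H$ its class. The relative linear system of $H$ over $\Sigma$ contracts $S$ to $\Sigma$ and is an embedding elsewhere. Its image $X_0$ is a bundle of projective cones over $\Sigma$, and $Y_0\to X_0$ is small because $r>e$. We have
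\begin{equation}\label{classS}
[S]=(H+n_1)\cdots(H+n_r),
\end{equation}
which is a multiple of $H$. So every homology class on $S$ is homologous in $Y_0$ to a class on $Y_\infty$.

Let $T_a\subset Y_0\setminus S$ be finitely many disjoint smooth projective subvarieties of codimension $r$, and suppose that each ring $H^*(T_a)$ is generated by $f$ and $H$. Blow them up in $Y_0$ and in $X_0$. We obtain $\pi:Y\to X$, which is a base whenever $n=\dim X$ is as in Definition \ref{base}. We regard $H^*(Y_0)$ as a subring of $H^*(Y)$.

\begin{lemma}\label{blowup}
The Poincar\'e dual in $Y_0$ of any homology class on $T_a$ lies in $R$.
\end{lemma}
\begin{proof}
Let $E_a$ be the exceptional divisor over $T_a$. By the key formula \cite[Prop.~6.7(a)]{F}, the pullback of such a class to $Y$ is $E_a$ times a polynomial in $E_a$ with coefficients in $H^*(T_a)$. So it is $E_a$ times a polynomial in $E_a$, $f$ and $H$. These three classes come from line bundles on $X$, and the first of them is trivial on $\Sigma$.
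\end{proof}

In each example below, $Z,Z'$ are twins given by Theorem \ref{realization}, and $\mu\neq0$ denotes $d$ times the difference of the corresponding integers $m_a$.

\subsection{Isolated singularities}
Let $\Sigma$ be a point and $N_j=\cO(-j)$ for $1\leq j\leq r$. Take $T_j=\bP(N_j)\cong\bP^e$, on which $H=jh$. For $q\leq e$, the space $H^{2q}(Y_\infty)$ is spanned by the classes $h^{q-l}H^l$ with $0\leq l\leq q$. Such a class takes the value $j^l$ on a linear subspace $\bP^q\subset T_j$. Since $r>q$, the Vandermonde determinant shows that these subspaces span $H_{2q}(Y_\infty)$. By Lemma \ref{blowup}, $i_*H^*(S)\subset R$.

\begin{example}\label{three}
Let $e=1$ and $r=2$, so that $n=3$ and $c(TY)|_S=1-h$. Take $w=i_*(2-h)$. Then
\[
w^{Q_1}Q_1(TY)=\tfrac43[S],\qquad w^{Q_{-1}}c(TY)=i_*\big((-2-2h)(1-h)\big)=-2[S].
\]
Both classes have zero direct image, so (\ref{condition}) holds. By (\ref{shift}), $c_1$ does not depend on $m_a$, and $c_2$ changes by $-2m_a[S]$. The class $c_1(\theta)$ vanishes on $S$. So the numbers $c_1c_2$ of the two resolutions differ by $2\mu$, and
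\[
I\chi_0(Z)-I\chi_0(Z')=\mu/12\neq0 .
\]
\end{example}

\begin{example}\label{high}
Let $n\geq6$ be even, $e=2$ and $r=n-2$. Both
\[
c_1(TY)|_S=\Big(3-\sum_j j\Big)h\qquad\text{and}\qquad p_1(TY)|_S=\Big(3+\sum_j j^2\Big)h^2
\]
are nonzero. Take $w=i_*(1+\alpha h+\beta h^2)$. With $\lambda_k$ the coefficients of $\log Q_1$, condition (\ref{condition}) for $y=1$ reads
\[
\tfrac13(n-2)!\,\lambda_{n-2}\int_Sp_1(TY)+n!\,\lambda_n\beta=0 .
\]
It determines a nonzero $\beta$. The condition for $y=-1$ is one linear equation, in which $\alpha$ has the nonzero coefficient $(n-2)!\int_Sh\,c_1(TY)$. It determines $\alpha$. By (\ref{shift}), the Milnor numbers $n!\int\ch_n$ of the two resolutions differ by $n!\,\beta\mu\neq0$.
\end{example}

\subsection{Singularities along a curve}
\begin{example}\label{four}
Let $\Sigma=\bP^1$, $e=1$, $n_1=f-h$ and $n_2=-2f-2h$. Then $n=4$ and $n_1n_2=0$. Take $T_j=\bP(N_j)\cong S$, on which $H=-n_j$. We have $[T_1]=H(H+n_2)$ and $[T_2]=H(H+n_1)$. With (\ref{classS}) this gives
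\[
[S]=[T_1]+[T_2]-H^2,\qquad n_1H^2=H[T_2]-H^3 .
\]
The classes $1,f,n_1,fn_1$ span $H^*(S)$. So $i_*H^*(S)\subset R$ by Lemma \ref{blowup}. On $S$,
\[
c(TY)=1+(f-h)-4fh,\qquad p_1(TY)=n_1^2+n_2^2=6fh .
\]
Take $w=i_*(14-9f-7h+10fh)$. Then
\begin{align*}
w^{Q_1}Q_1(TY)&=i_*\big((\tfrac{28}3-\tfrac{56}3fh)(1+2fh)\big)=i_*\big(\tfrac{28}3\big),\\
w^{Q_{-1}}c(TY)&=i_*\big((-14-18f-14h-60fh)(1+f-h-4fh)\big)=i_*(-14-32f).
\end{align*}
The map $\pi$ lowers the dimension both of $S$ and of a fibre of $S\to\Sigma$, which has class $f$. So (\ref{condition}) holds. By (\ref{shift}), $p_1=2\ch_2$ changes by $28m_a[S]$. We have $[S]^2=0$, and $p_1(\theta)$ vanishes on $S$ because its restriction comes from a curve. Hence
\[
p_1^2[\wt Z]-p_1^2[\wt Z']=2\cdot28\cdot6\,\mu\neq0 .
\]
\end{example}

\begin{example}\label{ten}
Let $\Sigma=\bP^1$, $e=4$, $r=5$ and $n_j=-h$ for all $j$, so that $n=10$. Then $Y_\infty=\Sigma\times\bP^4\times\bP^4$, and $H$ restricts to the sum $h+h'$ of the two hyperplane classes. The complement $Y_0\setminus S$ is the total space of the corresponding line bundle $\cO(1,1)$.

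For $0\leq a\leq4$, let $\Gamma_a\subset\bP^4\times\bP^4$ be the graph of a morphism given by forms of degree $a$. After general translations, any two of these graphs meet in a finite set. Lift each $\Gamma_a$ by its own general section of $\cO(1,1)$. The lifts are disjoint, and we let $T_a$ be their products with $\Sigma$. On $T_a$ we have $H=(a+1)h$. The class $h^{q-l}h'^{\,l}$ takes the value $a^l$ on a linear subspace $\bP^q\subset\Gamma_a$. So these subspaces span $H_{2q}(\bP^4\times\bP^4)$ for $q\leq4$. By (\ref{classS}) and Lemma \ref{blowup}, $i_*(fh^l)\in R$ for all $l$.

Take
\[
w=i_*\Big(f\cdot\big(\tfrac{\alpha}{6!}+\tfrac{\beta}{8!}h^2+\tfrac{\gamma}{10!}h^4\big)\Big).
\]
This class is supported on one fibre $\bP^4$ of $\pi$. There $\theta$ is trivial and $Q(TY)=Q(h)^5Q(-h)^5$. So for any series $Q$, the direct image of $w^QQ(TY)\cap[Y]$ is a multiple of the class of a point, of degree
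\[
\delta_Q=\lambda_6(10\lambda_4+50\lambda_2^2)\,\alpha+10\lambda_2\lambda_8\,\beta+\lambda_{10}\,\gamma .
\]
We use Section \ref{conventions}(b) and the expansion
\[
\log\frac{x}{\sinh x}=-\frac{x^2}6+\frac{x^4}{180}-\frac{x^6}{2835}+\frac{x^8}{37800}-\frac{x^{10}}{467775}+\cdots .
\]
For $Q=1+x$, $x/\tanh x$ and $x/\sinh x$, the linear forms $\delta_Q/\lambda_{10}$ are respectively
\[
\tfrac{50}3\alpha-\tfrac{25}4\beta+\gamma,\qquad
\tfrac{73315}{1533}\alpha-\tfrac{20955}{2044}\beta+\gamma,\qquad
\tfrac{715}3\alpha+\tfrac{165}8\beta+\gamma .
\]
Along this list the coefficient of $\alpha$ increases, while that of $\beta$ first decreases and then increases. So the three forms are linearly independent. Choose $(\alpha,\beta,\gamma)\neq0$ on which the first two vanish. Then (\ref{condition}) holds. The genus of $Q=x/\sinh x$ is $2^{10}\widehat A$, and its values on the two resolutions differ by $\mu\,\delta_Q\neq0$.
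\end{example}

\section{Topologically invariant characteristic numbers}
If $Y\to X$ is a small resolution, then the Betti numbers and the signature of $Y$ are those of $IH^*(X)$, so they are homeomorphism invariants of $X$ \cite{GM1}. Note also that the products of two twins with a smooth projective variety are again twins.

\begin{proof}[Proof of Theorem \ref{novikov}]
Let $I\subset\Omega^{SO}_*\otimes\Q$ be the span of the differences in all dimensions. The signature vanishes on $I$. The ring is generated by complex projective spaces, so $I$ is an ideal. By Thom's theorem \cite[\S\S16, 18]{MS}, the ring is polynomial on any sequence of indecomposable classes $x_j\in\Omega^{SO}_{4j}\otimes\Q$, $j\geq 1$. A class is indecomposable exactly when its Milnor number is nonzero.

Take $x_1=[\bP^2]$. Example \ref{four} gives a nonzero class $x_2\in I$. It has signature zero, so it is not a multiple of $x_1^2$ and is indecomposable. Example \ref{high} gives indecomposable classes $x_j\in I$ for all $j\geq3$. The quotient by $(x_2,x_3,\dots)$ is $\Q[x_1]$, on which the signature is injective in each degree. Hence $I$ is the kernel of the signature in each degree.
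\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that (2) implies (1). Assume (1). A smooth variety is its own small resolution. By Theorem \ref{smooth}, $\lambda$ is the sum of a combination of Betti numbers and a combination $\lambda'$ of Pontryagin numbers. Then $\lambda'$ also satisfies (1). By Theorem \ref{novikov}, it is a multiple of the signature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Consider varieties of dimension $j$. There are no linear relations among their Chern numbers. So Theorems \ref{smooth} and \ref{novikov} give $\kappa=\alpha c_j+\beta L_{j/2}$, where the second term is absent if $j$ is odd. Now consider $(\bP^1)^{j+1}$. Its Pontryagin classes vanish. Complex conjugation in the first two factors preserves the orientation, but not $c_j$. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chiy}]
Let $V_n$ be the space of polynomials $\sum_{p=0}^na_py^p$ with $a_p=(-1)^na_{n-p}$. It is spanned by the $\chi_y$-genera of products of copies of $\bP^1$ and $\bP^2$. The differences in question lie in $V_n$. They vanish at $y=\pm1$, where $\chi_y$ is the signature or the Euler characteristic.

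By symmetry, a member of $V_n$ which vanishes at $-1$ has a double zero there. So the members which vanish at $\pm1$ form the subspace $(1+y)^2(1-y)V_{n-3}$. The difference in Example \ref{three} is a nonzero multiple of $(1+y)^2(1-y)$. Products with smooth varieties of dimension $n-3$ give the whole subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Take the twins of Example \ref{ten}. Along $\Sigma$, the variety $X$ is the product of a smooth curve and the cone over the Segre embedding of $\bP^4\times\bP^4$. At a branch point on $\Sigma$, the section that vanishes there can be used as the coordinate on the curve. So $Z$ and $Z'$ have the same local analytic form along their singular loci. This cone is Gorenstein, since it is the variety of square matrices of size five and rank at most one. A small resolution of a Gorenstein variety is crepant, and its existence implies that the singularities are terminal.

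The Borisov--Libgober elliptic genus equals the elliptic genus of any crepant resolution \cite{BL}. The latter determines the Ochanine genus, and hence the $\widehat A$-genus. By Example \ref{ten}, the two $\widehat A$-genera differ.
\end{proof}

\begin{remark}
Theorem \ref{realization} allows any $k$. So in every dimension $n\geq3$ there are arbitrarily large finite families of pairwise homeomorphic projective varieties, with the same singularities, whose small resolutions have pairwise different Todd genera. In every even dimension $n\geq4$ there are such families whose small resolutions lie in pairwise different oriented bordism classes.
\end{remark}

\section{Appendix: Two theorems from topology}\label{appendix}
The first is the Lefschetz theorem of Goresky and MacPherson, in the case of a quasi-finite map.

\begin{theorem}[{\cite[Part II, \S1.2]{GM3}}]\label{lefschetz}
Let $U$ be a smooth connected complex variety of dimension $n+1$, and let $\varphi:U\to\bP^N$ be a morphism with finite fibres. For a general hyperplane $\Pi$, the inclusion $\varphi^{-1}(\Pi)\to U$ is $n$-connected.
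\end{theorem}

The second is the simply connected case of Kreck's classification theorem. We state it for tangential structures, which are equivalent to normal ones. See \cite[\S2]{CS} for a further account that includes manifolds with boundary.

\begin{theorem}[{\cite[Thm.~5 and Cor.~4]{Kr}}]\label{kreck}
Let $\xi$ be a stable bundle on a simply connected finite complex $P$, and let $n\geq3$. Let $W,W'$ be $\xi$-manifolds of dimension $2n$ whose maps to $P$ are $n$-connected. Suppose that they have the same Euler characteristic and the same boundary as $\xi$-manifolds. If $n$ is even, suppose also that $W$ has a connected summand $S^n\times S^n$ on which the map to $P$ is null-homotopic.

If $W\cup-W'$ is zero in $\Omega_{2n}(P;\xi)$, then $W$ and $W'$ are $h$-cobordant as $\xi$-manifolds relative to the boundary. So there is a diffeomorphism $W\to W'$ which is the identity on the boundary and preserves the $\xi$-structures up to homotopy.
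\end{theorem}

\end{document}
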